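# Measuring fermionic pair condensation in a single run with random phase masks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the occupation of a fermionic pair state can be measured in one run, using only noninteracting operations. Random phase masks are imprinted on the two spin components before the atomic momenta are read. The cross-correlation of the masks selects the pair wavefunction, which can be any smooth function of finite range. For every many-body state of $N$ atoms at a given density, an explicit function of the momenta reproduces the occupation operator with a bias $O(1)$ and an added noise $O(\sqrt N)$. The resulting precision has the best scaling that any measurement can achieve. The method gives the condensate eigenvalue, the complex condensate wavefunction and the counting statistics of the condensate. By comparison, unmasked Ramsey-Bragg interferometry has a noise of order $N$ per run, and we show that its signal can always be reproduced by a state with no condensate.

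---

*Introduction:* Superfluid order in a gas of spin-1/2 fermions is a property of pairs. It is defined through the two-body density matrix $\rho_2(\mathbf r_1,\mathbf r_2,\mathbf r_1',\mathbf r_2')=\langle\hat\Psi_\uparrow^\dagger(\mathbf r_1)\hat\Psi_\downarrow^\dagger(\mathbf r_2)\hat\Psi_\downarrow(\mathbf r_2')\hat\Psi_\uparrow(\mathbf r_1')\rangle$. The gas is pair condensed when the largest eigenvalue $N_0$ of $\rho_2$, with eigenfunction $\phi_0$, is proportional to the atom number $N$ [1]. Each normalized pair wavefunction $\Phi$ has an occupation operator

$$
\hat N_\Phi=\hat B^\dagger\hat B,\qquad \hat B=\int\Phi^*(\mathbf r_1,\mathbf r_2)\,\hat\Psi_\downarrow(\mathbf r_2)\hat\Psi_\uparrow(\mathbf r_1)\,d\mathbf r_1d\mathbf r_2 .\tag{1}
$$

Since $\rho_2$ is positive,

$$
N_0\,|\langle\phi_0|\Phi\rangle|^2\le\langle\hat N_\Phi\rangle\le N_0 .\tag{2}
$$

In a uniform Bose gas, the condensate occupation can be read from each momentum image. For fermions, $\hat N_\Phi$ is a two-body operator that does not commute with the momentum occupations.

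The established probes therefore convert pairs into molecules [2], or record correlations between opposite momenta [3,4]. Pair coherence can also be inferred from averaged correlations after the interference of two extracted wave packets [5], two clouds [6], or two momentum classes [7]. Malas-Danzé, Dugelay, Navon and Kurkjian [8] proposed a Ramsey-Bragg sequence acting on the whole cloud. They showed that the covariance of the recoiling $\uparrow$ and $\downarrow$ populations tends to $N_0/8$ at large displacements, provided the uncondensed contribution decays.

Later work has widened the set of accessible correlators. On a lattice, local pair fields can be read if one prepares a particle-hole transformed model [9] or encodes the fermions in qubits [10]. Matter-wave microscopes give the mean pair correlator at a chosen displacement, including its sign [11], and phase-space correlations determine $\rho_2$ in principle [12]. Random orbital rotations estimate every entry of $\rho_2$ in an arbitrary state, with a guaranteed standard deviation $O(N)$ per run [13]. To our knowledge, no noninteracting, number-conserving protocol has been shown to measure $\hat N_\Phi$ in an arbitrary state with a noise per run that is small compared with $N$.

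Here we give such a protocol. It starts from a fact known for photons: a $\pi$ phase step diffracts single particles but does not affect a pair whose members cross it at the same place [14]. We combine this with the averaging used in randomized measurements [15]. A random mask can be designed so that, on average, it transmits one chosen pair wavefunction coherently. The Pauli principle then limits the fluctuations around this average, whatever the state of the gas. Our main result is Eq. (11).

*Masked interferometric protocol:* We consider a gas in $d$ dimensions whose atoms all lie in a cube of side $L$. Its state is otherwise arbitrary. It may be mixed, inhomogeneous or polarized, and no momentum cutoff is imposed. We divide space into cubic cells $C_j$, $j\in\mathbb Z^d$, of side $\ell$, and $M=(L/\ell)^d$ of them make up the box. At fixed density and fixed $\ell$, we have $M\propto N$. We set $\ell=1$ until the last section, and use the maximum norm for positions and cell indices.

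At $t=0$ the interactions are switched off, as in Ref. [8], and the gas is released. A short light pulse multiplies the wavefunction of each atom of spin $\sigma$ by a phase factor $z_\sigma(\mathbf r)$, which we call the mask. We are interested in the sums $D_\sigma(\mathbf x)=\sum_i e^{-i\mathbf k_i\cdot\mathbf x}$ over the wavevectors of the spin-$\sigma$ atoms after the pulse. In terms of the initial fields, they are the commuting operators

$$
\hat D_\sigma(\mathbf x)=\int z_\sigma^*(\mathbf r+\mathbf x)z_\sigma(\mathbf r)\,\hat\Psi_\sigma^\dagger(\mathbf r+\mathbf x)\hat\Psi_\sigma(\mathbf r)\,d\mathbf r .\tag{3}
$$

They can be read in two ways. In the *resolved readout*, a time-of-flight image records each momentum, as in Ref. [4], and gives $D_\sigma(\mathbf x)$ for all $\mathbf x$ at once.

The *two-count readout* is the Ramsey-Bragg sequence of Ref. [8], with $\pi/2$ pulses, displacements $\mathbf x_\sigma$ and Ramsey phases $\alpha_\sigma$. In the two-level description of these pulses, each atom recoils with probability $[1+\cos(\mathbf k\cdot\mathbf x_\sigma+\alpha_\sigma)]/2$. Let $J_\sigma$ be the number of recoiling atoms minus the number at rest. We take $\alpha_\uparrow=-\alpha_\downarrow$ equal to $0$ or $\pi/2$ at random. At given momenta, the mean product of the counts is then

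$$
\overline{J_\uparrow J_\downarrow}=\tfrac12\,\mathrm{Re}\,[D_\uparrow(\mathbf x_\uparrow)D_\downarrow(\mathbf x_\downarrow)].\tag{4}
$$

Without a mask, neither readout can establish condensation. Take any state in the periodic box, and erase its off-diagonal elements in the basis of momentum occupations. The joint distribution of the occupations is unchanged, and so are all the statistics of both readouts. But the new $\rho_2$ is diagonal in plane waves, with entries $\langle\hat n_{\mathbf k\uparrow}\hat n_{\mathbf k'\downarrow}\rangle\le1$, so that $N_0\le1$. A dephased BCS state thus shows the same macroscopic plateau as the BCS state itself. The decay assumed in Ref. [8] is therefore a hypothesis that the unmasked signal cannot test. (The distinction between pairing and classical correlation is studied in general in Ref. [16].)

To remove this ambiguity, we draw a new random mask in each run. We write $\mathbb E$ for the average over masks and, for measured quantities, over outcomes as well. Two cells are called *linked* if $|j-l|\le2$. Given a normalized $\Phi$ supported in the box, we require three properties.

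1. The masks on two sets of cells are independent if no cell of one set is linked to a cell of the other.
2. The pairs $(z_\uparrow,z_\downarrow)$ and $(-z_\uparrow,-z_\downarrow)$ have the same distribution.
3. For some $A>0$,

$$
\mathbb E[z_\uparrow(\mathbf r_1)z_\downarrow(\mathbf r_2)]=\Phi^*(\mathbf r_1,\mathbf r_2)/A .\tag{5}
$$

The noise will be controlled by the number $\kappa=A^2M$. The masks are defined in all space for convenience, but their values outside the box have no physical effect.

The simplest example is the *binary mask*, $z_\uparrow=z_\downarrow=\epsilon_j$ on $C_j$, with independent fair signs $\epsilon_j=\pm1$. With separate signs for the two spins outside the box, it selects $\Phi_{\rm bin}=M^{-1/2}\sum_{j\in\rm box}1_{C_j}(\mathbf r_1)1_{C_j}(\mathbf r_2)$, with $\kappa=1$.

More generally, let $\Phi$ be smooth in the box and vanish for $|\mathbf r_1-\mathbf r_2|\ge1$, so that $\ell$ sets its range. Let $\tilde C_j$ be the union of the $3^d$ cells $l$ with $|l-j|\le1$. On $C_j\times\tilde C_j$ we can write

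$$
\Phi=\sum_n w_{jn}\,u_{jn}(\mathbf r_1)v_{jn}(\mathbf r_2),\qquad |u_{jn}|=|v_{jn}|=1,\quad w_{jn}\ge0,\quad\sum_nw_{jn}=A_0 .\tag{6}
$$

Indeed, on each block $C_j\times C_l$ the function $\Phi$ is the restriction of an absolutely convergent Fourier series, and the indicator of $C_l$ is the mean of two functions of modulus one. Cancelling terms $uv+u(-v)$ bring the total weight to a common value $A_0$ in all cells.

For each $j$ we draw independently an index $n_j$ with probability $w_{jn}/A_0$, a fair sign $\epsilon_j$, and a uniformly chosen cell $\pi(j)$ of $\tilde C_j$. We then set

$$
z_\uparrow=\epsilon_j\,u^*_{jn_j}\ \text{ on }C_j,\qquad z_\downarrow=\epsilon_i\,v^*_{in_i}\ \text{ on }C_l,\quad\text{where } i=\pi(l).
$$

The masks on a cell depend only on the draws in that cell and its neighbors, which gives property 1. Flipping all the signs gives property 2. For $\mathbf r_1\in C_j$ and $\mathbf r_2\in C_l$, only the event $\pi(l)=j$ contributes to Eq. (5), which holds with $A=3^dA_0$.

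The weight $A_0$ is bounded by finitely many derivatives of $\Phi$. For a fixed relative wavefunction multiplied by a smooth envelope on the scale $L$, one has $A_0=O(L^{-d/2})$. Hence $\kappa$ remains bounded as $N\to\infty$.

*Measuring the pair occupation in one run:* We fix a smooth even function $0\le\beta\le1$, equal to 1 for $|\mathbf x|\le1$ and to 0 for $|\mathbf x|\ge2$. From a single resolved image we compute the real number

$$
\begin{aligned}
Y&=A^2\int c(\mathbf x,\mathbf x')\,D_\uparrow(\mathbf x)D_\downarrow(\mathbf x')\,d\mathbf x\,d\mathbf x',\\
c(\mathbf x,\mathbf x')&=\Big[1-\beta\Big(\frac{\mathbf x}{3}\Big)\Big]\,\beta\Big(\frac{\mathbf x-\mathbf x'}{6}\Big)\,\beta\Big(\frac{\mathbf x}{L}\Big).
\end{aligned}\tag{7}
$$

This is a weighted count of slow $\uparrow\downarrow$ pairs with nearly opposite momenta, from which the first factor of $c$ subtracts the accidental coincidences.

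We now compare the corresponding operator $\hat Y$ with $\hat N_\Phi$. Let $\psi$ be any unit vector with no atom outside the box. In this derivation, the constants $C$ and those implied by $O(\cdot)$ depend only on $d$ and on the fixed function $\beta$.

Splitting the four position integrals into cells gives $\hat Y\psi=A^2\sum_{\mathbf j}\hat T_{\mathbf j}\psi$, where $\mathbf j=(j,l,j',l')$ and

$$
\begin{aligned}
\hat T_{\mathbf j}=\int\;& c(\mathbf r_1'-\mathbf r_1,\mathbf r_2'-\mathbf r_2)\;z_\uparrow^*(\mathbf r_1')z_\downarrow^*(\mathbf r_2')z_\downarrow(\mathbf r_2)z_\uparrow(\mathbf r_1)\\
&\times\hat\Psi_\uparrow^\dagger(\mathbf r_1')\hat\Psi_\downarrow^\dagger(\mathbf r_2')\hat\Psi_\downarrow(\mathbf r_2)\hat\Psi_\uparrow(\mathbf r_1).
\end{aligned}\tag{8}
$$

The integral runs over $(\mathbf r_1,\mathbf r_2,\mathbf r_1',\mathbf r_2')\in C_j\times C_l\times C_{j'}\times C_{l'}$. Only cells $j,l$ in the box contribute, and the support of $c$ imposes

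$$
3\le|j'-j|\le2L,\qquad|j'-j-l'+l|\le13 .\tag{9}
$$

All four indices therefore lie in a region of $O(M)$ cells.

We first show that each term is bounded:

$$
\|\hat T_{\mathbf j}\|\le C .\tag{10}
$$

On the integration domain, $c$ can be replaced by $c(\mathbf x,\mathbf x')\beta(\mathbf x-j'+j)\beta(\mathbf x'-l'+l)$. This function is supported in a cube of side 4, and its derivatives are bounded independently of $\mathbf j$ and $L$. It is therefore a superposition of plane waves $e^{i(\mathbf q\cdot\mathbf x+\mathbf q'\cdot\mathbf x')}$ with total absolute weight at most $C$. For each plane wave, Eq. (8) factorizes into four operators, each of the form $\int_{\rm cell}f\hat\Psi_\sigma$ or its adjoint, with $|f|=1$. By the anticommutation relations, such an operator has norm $\|f\|_2=1$. This proves Eq. (10), however many atoms the cells contain.

Next we average over the masks. Any list of cells splits into *clusters*, defined as the connected components under the link relation, with entries counted with multiplicity. By properties 1 and 2, a product of mask values has zero mean if one of its clusters has an odd number of entries. This leaves four cases in which $\mathbb E\hat T_{\mathbf j}$ may be nonzero.

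- The clusters are $\{j,j'\}$ and $\{l,l'\}$. This is excluded by Eq. (9).
- There is a single cluster. Then $|j'-j|\le6$, and there are $O(M)$ such terms.
- The clusters are $\{j,l'\}$ and $\{l,j'\}$. Equation (9) gives $2|j'-j|\le17$, and there are again $O(M)$ terms.
- The clusters are $\{j,l\}$ and $\{j',l'\}$. Of these terms, $O(M)$ have $|j'-j|\le8$.

For $|j'-j|\ge9$ only the last case survives. The mask average then factorizes, and Eq. (5) gives $\Phi(\mathbf r_1',\mathbf r_2')\Phi^*(\mathbf r_1,\mathbf r_2)/A^2$. Wherever this product is nonzero we have $|\mathbf x-\mathbf x'|<6$ and $8<|\mathbf x|\le L$, so that $c=1$.

Write $\hat B=\sum_j\hat B_j$, where $\hat B_j$ is the part of Eq. (1) with $\mathbf r_1\in C_j$. The terms of $\mathbb E\hat Y$ with $|j'-j|\ge9$ thus add up exactly to $\sum_{|j'-j|\ge9}\hat B_{j'}^\dagger\hat B_j$. By Eq. (5), $\hat B_j/A$ is the mean of a sum of at most $5^d$ products of norm-one operators, so $\|\hat B_j\|\le5^dA$. Hence $\mathbb E\hat Y$ and $\hat N_\Phi$ differ by $O(M)$ terms of norm $O(A^2)$, and $\|(\mathbb E\hat Y-\hat N_\Phi)\psi\|\le C\kappa$.

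Finally, the fluctuations around the mask average are

$$
\mathbb E\|(\hat Y-\mathbb E\hat Y)\psi\|^2=A^4\sum_{\mathbf i,\mathbf j}\langle\psi|\,\mathbb E[\hat T_{\mathbf i}^\dagger\hat T_{\mathbf j}]-\mathbb E\hat T_{\mathbf i}^\dagger\,\mathbb E\hat T_{\mathbf j}\,|\psi\rangle .
$$

Each summand is $O(1)$ by Eq. (10). To count the nonzero ones, consider the clusters of the eight entries of $(\mathbf i,\mathbf j)$. If a cluster is odd, the first average vanishes. One of the two quadruples then has an odd number of entries in that cluster, so the product of averages vanishes too. If no cluster contains entries of both quadruples, $\hat T_{\mathbf i}$ and $\hat T_{\mathbf j}$ are independent and the two terms cancel.

A nonzero summand therefore has only even clusters, at least one of which is shared. Clusters have bounded diameter, so there are $O(M^3)$ configurations with at most three clusters. With four clusters, each has two entries, and a shared cluster contains exactly one entry of $\mathbf j$. Once the other three clusters are placed, the second condition in Eq. (9) fixes the position of that entry up to $O(1)$ choices. There are again $O(M^3)$ configurations. The sum is thus at most $CA^4M^3=C\kappa^2M$.

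Combining the two estimates, and extending them to mixed states by linearity, we obtain for every state of the gas

$$
\boxed{\;\big|\mathbb EY-\langle\hat N_\Phi\rangle\big|\le C\kappa,\qquad \Big(\mathbb E\big\langle(\hat Y-\hat N_\Phi)^2\big\rangle\Big)^{1/2}\le C\kappa\sqrt M\;}\tag{11}
$$

Since $M\propto N$, one run measures the operator $\hat N_\Phi$ with an added noise $O(\sqrt N)$. The derivation uses no factorization of $\rho_2$, no symmetry of the state and no limit of large displacement.

Equations (2) and (11) give $N_0\ge\mathbb EY-C\kappa$, so a macroscopic mean signal proves condensation. This test is also available with the two-count readout. If $(\mathbf x_\uparrow,\mathbf x_\downarrow)$ is drawn with density $c/\!\int\! c$, Eq. (4) shows that $2A^2(\int\! c)J_\uparrow J_\downarrow$ has the same mean as $Y$. Only the noise bound requires the resolved readout.

The histogram of $Y$ reproduces the quantum distribution of $\hat N_\Phi$. To see this, we use

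$$
e^{it\hat Y}-e^{it\hat N_\Phi}=i\int_0^te^{i(t-t')\hat Y}(\hat Y-\hat N_\Phi)e^{it'\hat N_\Phi}\,dt' .
$$

The vector $e^{it'\hat N_\Phi}\psi$ has no atom outside the box, so Eq. (11) applies to it. Therefore

$$
\big|\mathbb E\,e^{itY}-\langle e^{it\hat N_\Phi}\rangle\big|\le C\kappa\sqrt M\,|t| .\tag{12}
$$

After a common shift, and a rescaling by any scale much larger than $\sqrt N$, the two variables have the same limiting distribution whenever either has one. Critical fluctuations of the condensate are thus recorded faithfully.

The wavefunction $\phi_0$ need not be known in advance. Choose orthonormal trial functions $\Phi_1,\dots,\Phi_R$ of the type above, and let $\eta=1-\sum_\mu|\langle\Phi_\mu|\phi_0\rangle|^2$ be the weight that they miss. Let $K$ be the matrix of the Hermitian form $\Phi\mapsto\langle\hat N_\Phi\rangle$ on their span. By Eq. (2), its largest eigenvalue lies between $(1-\eta)N_0$ and $N_0$.

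The matrix $K$ is determined by the $R^2$ settings $\Phi_\mu$, $(\Phi_\mu+\Phi_\nu)/\sqrt2$ and $(\Phi_\mu+i\Phi_\nu)/\sqrt2$, with $\mu<\nu$. With $n$ runs per setting, each mean has a root-mean-square (rms) error of at most

$$
\delta=C\kappa+\frac{\Sigma+C\kappa\sqrt M}{\sqrt n}.\tag{13}
$$

Here $\Sigma$ is the quantum standard deviation of $\hat N_\Phi$, and $\Sigma$ and $\kappa$ are maximized over the settings. The real and imaginary parts of each entry of $K$ then have an rms error of at most $2\delta$. The error $\mathcal E$ on $K$ in operator norm has an rms value of at most $3R\delta$.

Let $\tilde N_0$ and $\tilde\phi_0$ be the leading eigenvalue and eigenfunction of the estimated matrix, and let $N_1<N_0$ be the second eigenvalue of $\rho_2$. Then

$$
(1-\eta)N_0-\mathcal E\le\tilde N_0\le N_0+\mathcal E,\qquad 1-|\langle\phi_0|\tilde\phi_0\rangle|^2\le\frac{\eta N_0+2\mathcal E}{N_0-N_1}.\tag{14}
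$$

The first statement is the variational principle. The second follows from

$$
(1-\eta)N_0-2\mathcal E\le\langle\hat N_{\tilde\phi_0}\rangle\le N_1+(N_0-N_1)|\langle\phi_0|\tilde\phi_0\rangle|^2 .
$$

For a uniform condensate with a normalizable relative wavefunction, any fixed $\eta>0$ is reached with $\ell$, $R$ and $\kappa$ independent of $N$. The bound on $\|\hat B_j\|$ gives $\Sigma\le C\kappa M$ in every state, so the number of runs needed for a given precision on $N_0/N$ does not grow with $N$. When $\Sigma=o(N)$, one run per setting suffices at large $N$. Equation (14) includes the internal phase of $\phi_0$, whereas the overlap function of Ref. [8] depends only on $|\phi_{\mathbf k}|^2$.

*Spin-independent masks:* The binary mask acts identically on both spins, and its images admit a second analysis with explicit constants. For this purpose we extend the common signs $\epsilon_j$ to all cells. We choose real weights $\omega_m=\omega_{-m}$ on finitely many nonzero $m\in\mathbb Z^d$, and form

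$$
Y_\omega=\sum_m\omega_mD_\uparrow(m)D_\downarrow(m).
$$

With $\hat E^\sigma_{jm}=\int_{C_j}\hat\Psi_\sigma^\dagger(\mathbf r+m)\hat\Psi_\sigma(\mathbf r)\,d\mathbf r$, the corresponding operator is

$$
\hat Y_\omega=\sum_{m,j,l}\omega_m\,\epsilon_j\epsilon_{j+m}\epsilon_l\epsilon_{l+m}\,\hat E^\uparrow_{jm}\hat E^\downarrow_{lm}.
$$

Only the terms $j=l$ survive the average, and we find exactly

$$
\mathbb EY_\omega=\sum_m\omega_m\sum_j\int_{C_j\times C_j}\rho_2(\mathbf r_1+m,\mathbf r_2+m,\mathbf r_1,\mathbf r_2)\,d\mathbf r_1d\mathbf r_2 .\tag{15}
$$

This is the translated-pair overlap $f_{\rm tr}$ of Ref. [8], restricted to partners in the same cell.

For $j\ne l$, the product of signs equals $\prod_{i\in S}\epsilon_i$ for a nonempty set $S$, and different sets give orthonormal random variables. If $S$ has four points, they form a parallelogram, and the triple $(j,l,m)$ is fixed by a vertex and one of its two neighbors. This gives eight triples. If $S$ has two points, then $l=j\pm m$ and the points differ by $\pm2m$, which gives four triples. Applying the Cauchy-Schwarz inequality within each $S$, we obtain

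$$
\mathrm{Var}\,Y_\omega=\mathrm{Var}(\mathbb E\hat Y_\omega)+\varepsilon^2,\qquad\varepsilon^2\le8\sum_m\omega_m^2\,\langle\hat F_{m}^\uparrow\hat F_{m}^\downarrow\rangle,\tag{16}
$$

where $\hat F_m^\sigma=\sum_j\hat E_{jm}^{\sigma\dagger}\hat E_{jm}^\sigma$. The first term is the quantum variance of the mask-averaged operator.

The operator $\hat E^\sigma_{jm}$ raises a pseudospin whose two states are the cells $j$ and $j+m$. If $\hat N_{j\sigma}$ are the cell populations, its length is at most $(\hat N_{j\sigma}+\hat N_{j+m,\sigma})/2$. Hence $\hat E^{\sigma\dagger}_{jm}\hat E^\sigma_{jm}\le\hat N_{j\sigma}(\hat N_{j+m,\sigma}+1)$, and

$$
\hat F_m^\sigma\le\sum_j\hat N_{j\sigma}(\hat N_{j\sigma}+1).
$$

For cell populations with bounded fourth moments, averaging over $P$ displacements therefore gives $\varepsilon=O(N/\sqrt P)$. A coarse momentum resolution, which limits the accessible displacements, still provides part of the gain. The argument is unchanged if the cells are columns along the imprinting beam.

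*BCS mean-field approximation:* We now illustrate these results for a balanced three-dimensional BCS ground state, and restore $\ell$. In this state $\rho_2=N_0\phi_0^*\phi_0+\rho_1\rho_1$, where $\rho_1$ is the one-body density matrix and $\phi_0=L^{-3/2}\varphi(\mathbf r_1-\mathbf r_2)$. The second term has norm at most one, so

$$
\mathbb EY=N_0|\langle\phi_0|\Phi\rangle|^2+O(1).
$$

To find the variance, write $\hat B=\langle\hat B\rangle+\delta\hat B$. By Wick's theorem, the moments of $\delta\hat B$ and $\delta\hat B^\dagger$ up to fourth order are finite sums of products of traces. Each trace contains at least two factors $\Phi$, of unit Hilbert-Schmidt norm, separated by contractions of norm at most one. These moments are thus $O(1)$, and $\Sigma^2=O(|\langle\hat B\rangle|^2+1)=O(N)$. Equation (11) then gives $\mathrm{Var}\,Y=O(N)$.

For the unmasked interferometer, $J_\uparrow$ and $J_\downarrow$ are sums of bounded, independent contributions from the modes $(\mathbf k\!\uparrow,-\mathbf k\!\downarrow)$. Their occupations satisfy $\sum_{\mathbf k}n_{\mathbf k}=N/2$ and $\sum_{\mathbf k}n_{\mathbf k}(1-n_{\mathbf k})=N_0$. At large displacement, the counts have zero mean, variances $(N/2+N_0)/2$ and covariance $N_0/2$. The last value is the result $S_\infty=N_0/8$ of Ref. [8]. The estimator $2J_\uparrow J_\downarrow$ of $N_0$ therefore has

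$$
\mathrm{Var}(2J_\uparrow J_\downarrow)=(N/2+N_0)^2+N_0^2+O(N).\tag{17}
$$

The masked, resolved protocol lowers the variance per run by a factor proportional to $N$. This gain comes from resolving the momenta, while the mask ensures that the measured quantity is the pair occupation.

For the binary mask, we take $\omega_m=1/M$ for $0<|m|<L/\ell$. Since $\rho_1$ decays exponentially, Eq. (15) becomes

$$
\mathbb EY_\omega=N_0W+O(1),\qquad W=\int|\varphi(\mathbf s)|^2\prod_{i=1}^3\Big(1-\frac{|s_i|}{\ell}\Big)_+d\mathbf s .\tag{18}
$$

The factor $W$ is the probability that both partners lie in the same cell. For isotropic pairs of rms size $\xi_{\rm pair}$, we have $\langle|s_i|\rangle\le\xi_{\rm pair}/2$, so that $1-3\xi_{\rm pair}/(2\ell)\le W\le1$.

Wick's theorem also gives $\langle\hat F^\sigma_m\rangle\le N/2+M\ell^6|\rho_1(m\ell)|^2$. Connected correlations between cells decay exponentially, so $\langle\hat F_m^\uparrow\hat F_m^\downarrow\rangle$ factorizes up to $O(M)$. With $\sum_m\omega_m^2<8/M$, Eq. (16) yields $\varepsilon\le4N/\sqrt M$ to leading order.

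BCS states also show that the precision $\sqrt{N/n}$ after $n$ runs cannot be improved in general. Let $\hat a_{j\sigma}$ annihilate the uniform mode of cell $j$, and consider

$$
|\vartheta\rangle=\prod_{j\in\rm box}\big(\cos\vartheta+\sin\vartheta\,\hat a_{j\uparrow}^\dagger\hat a_{j\downarrow}^\dagger\big)|0\rangle .
$$

These states have $\phi_0=\Phi_{\rm bin}$ and $N_0=\frac M4\sin^22\vartheta+\sin^4\vartheta$. For $\vartheta=\pi/8$ and $\vartheta'=\vartheta+1/(2\sqrt{nM})$, the two values of $N_0$ differ by $\frac14\sqrt{M/n}$ at large $M$. The squared overlap of $n$ copies is $\cos^{2nM}(\vartheta'-\vartheta)\ge3/4$, so the trace distance is at most $1/2$. Any test between the two states then fails with an average probability of at least $1/4$.

Every estimator of $N_0$ thus has an rms error at least of order $\sqrt{M/n}$ on one of these states. This holds even for measurements that use interactions or act jointly on all the copies. By Eq. (13), the binary mask attains this scaling for all $1\le n\le M$.

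In summary, one random phase imprint followed by momentum detection measures the occupation of a chosen pair state with an added noise $O(\sqrt N)$, for any many-body state. It provides an unconditional lower bound on $N_0$, the counting statistics of the pair occupation, and $N_0$ and $\phi_0$ up to the truncation error $\eta$. We have assumed ideal masks and detection, and have not optimized the constant in Eq. (11). That bound requires a momentum resolution of order $1/L$ and, for a general $\Phi$, spin-dependent masks structured on the scale of a pair, which are most natural in two-dimensional gases. The parameters $\kappa$ and $R$ grow as $\eta\to0$, notably for the singular pair wavefunction of a contact interaction. The spin-independent variant is less demanding and would be a natural first implementation.

---

**References**

[1] C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).

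[2] C. A. Regal, M. Greiner, and D. S. Jin, Phys. Rev. Lett. **92**, 040403 (2004).

[3] E. Altman, E. Demler, and M. D. Lukin, Phys. Rev. A **70**, 013603 (2004).

[4] M. Holten *et al.*, Nature **606**, 287 (2022).

[5] I. Carusotto and Y. Castin, Phys. Rev. Lett. **94**, 223202 (2005).

[6] V. Gritsev, E. Demler, and A. Polkovnikov, Phys. Rev. A **78**, 063624 (2008).

[7] T. Kitagawa, A. Aspect, M. Greiner, and E. Demler, arXiv:1001.4358.

[8] T. Malas-Danzé, A. Dugelay, N. Navon, and H. Kurkjian, arXiv:2312.13960.

[9] H. Schlömer *et al.*, arXiv:2406.02551; D. K. Mark *et al.*, arXiv:2412.13186.

[10] E. Granet *et al.*, arXiv:2511.02125.

[11] C. Weitenberg, L. Asteria, O. Carlsson, A. Bohrdt, and F. Grusdt, arXiv:2602.12142.

[12] Y. Yang, C. Weitenberg, and N. R. Cooper, arXiv:2611.03112.

[13] Y. Koizumi, K. Wada, T. P. Takama, and N. Yoshioka, arXiv:2606.30601. Their matching lower bound concerns the simultaneous estimation of all entries, so it does not conflict with Eq. (11).

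[14] O. Lib, G. Hasson, and Y. Bromberg, arXiv:1902.06653.

[15] A. Elben *et al.*, Nat. Rev. Phys. **5**, 9 (2023).

[16] C. V. Kraus, M. M. Wolf, J. I. Cirac, and G. Giedke, arXiv:0810.4772.
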